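\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Hyperbolic NLS without normal forms]
{A short proof of unconditional well-posedness for the 2-$d$ periodic
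cubic hyperbolic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ba\c{s}ako\u{g}lu, Oh, and Wang proved that the cubic hyperbolic nonlinear
Schr\"odinger equation on $\T^2$ is unconditionally locally well-posed in the
Fourier--Lebesgue space $\FL^{s,p}$ for $1<p<\infty$ and
$s>\max(1-\frac1p,\frac43-\frac2p)$. Their proof uses infinitely many normal
form reductions. We give a short, self-contained proof, in the same range, that
uses none. One trilinear estimate shows that the Duhamel map contracts two
norms at once, modelled on $\FL^{s,p}$ and on $\FL^{0,q}$ with $q$ large. The
first norm gives existence. The second gives uniqueness, through a classical
comparison argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic nonlinear Schr\"odinger equation}

This note concerns the Cauchy problem for the cubic hyperbolic nonlinear
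Schr\"odinger equation (HNLS)
\begin{equation}\label{HNLS}
i\partial_t u+\Box u+|u|^2u=0,
\qquad \Box=\partial_{x_1}^2-\partial_{x_2}^2,
\end{equation}
on the torus $\T^2=(\R/2\pi\Z)^2$, whose measure is normalized to have mass one.
The data belong to a Fourier--Lebesgue space $\FL^{s,p}=\FL^{s,p}(\T^2)$, with norm
\[
\|f\|_{\FL^{s,p}}=\|\jb{n}^s\widehat f(n)\|_{\ell^p(\Z^2)},
\qquad \jb{n}=(1+|n|^2)^{\frac12}.
\]
We abbreviate $\FL^{0,p}$ to $\FL^p$.

The symbol of $\Box$ vanishes on two lines, and this makes the local theory worse
than for the Laplacian. In $H^s=\FL^{s,2}$, Wang \cite{Wang} identified
$s=\frac12$ as the threshold for semilinear well-posedness. Shen and Wang
\cite{SW} have since proved norm inflation for all $s\le\frac12$ other than $s=0$.
For general $p$, the threshold was found by Ba\c{s}ako\u{g}lu, Oh, and Wang
\cite[Theorem 1.2]{BOW}.

\begin{theorem}\label{THM:1}
Let $1<p<\infty$.

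\smallskip\noindent
\textup{(i)} If $s>1-\frac1p$, then \eqref{HNLS} is semilinearly locally
well-posed in $\FL^{s,p}$. That is, for data in a given ball and for small $T>0$,
the Duhamel formula is solved by contraction in a Banach space embedded in
$C([0,T];\FL^{s,p})$, and the solution map is real-analytic.

\smallskip\noindent
\textup{(ii)} If $s<1-\frac1p$, then for no $T>0$ is the solution map of class
$C^3$ from a neighborhood of the origin in $\FL^{s,p}$ to $C([0,T];\FL^{s,p})$.
\end{theorem}

\subsection{Unconditional uniqueness}

A contraction argument gives uniqueness only in the space where it is run.
Following Kato \cite{Kato}, well-posedness is called \emph{unconditional} if
uniqueness holds among all solutions that are continuous in time with values in
the data space. Our purpose is to give a simple proof of the main result of
\cite{BOW}, which is Theorem 1.4 there.

\begin{theorem}\label{THM:2}
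Let $1<p<\infty$ and
\begin{equation}\label{range}
s>\max\Big(1-\frac1p,\ \frac43-\frac2p\Big).
\end{equation}
Then \eqref{HNLS} is unconditionally locally well-posed in $\FL^{s,p}$, in the
following sense.

\smallskip\noindent
\textup{(i)} For each $R>0$ there is $T>0$ such that every $u_0$ with
$\|u_0\|_{\FL^{s,p}}<R$ is the initial value of a distributional solution
$u\in C([0,T];\FL^{s,p})$. The map $u_0\mapsto u$ is real-analytic.

\smallskip\noindent
\textup{(ii)} For any $T_0>0$, two distributional solutions in
$C([0,T_0];\FL^{s,p})$ with the same initial value coincide.
\end{theorem}

For $p\le3$, the maximum in \eqref{range} is the threshold of
Theorem \ref{THM:1}. For $p\ge3$, it is the threshold for the embedding
$\FL^{s,p}\subset L^3$, which gives a meaning to $|u|^2u$.

The proof in \cite{BOW} follows the scheme of Guo, Kwon, and Oh \cite{GKO} and
of Oh and Wang \cite{OW}, which Kishimoto \cite{Kishimoto} has put in abstract form.
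One integrates by parts in time infinitely often and indexes the resulting terms by
ordered trees. One then estimates three families of operators of unbounded degree,
shows that a remainder tends to zero, and checks that the limiting equation is
equivalent to \eqref{HNLS}. Another route to unconditional uniqueness on tori,
through the Gross--Pitaevskii hierarchy \cite{HS}, also involves expansions of
arbitrarily high order.

\subsection{Comparison approach}

Our proof stays with the cubic equation. After a gauge transform, we solve it by
contraction in the space of absolutely convergent sums
$\sum_k e^{i\lambda_kt}e^{it\Box}f_k$ with $f_k\in\FL^{s,p}$.
The estimate that does this also shows that the constructed solutions depend on
their data in a Lipschitz way in the weak norm of $\FL^q$, for every finite $q\ge p$.

Now take an arbitrary solution. Once the linear flow is factored out, Young's
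inequality shows that it is $C^1$ in $\FL^q$ for large $q$. At each time $\tau$, it is
therefore tangent in $\FL^q$ to the constructed solution $w_\tau$ that passes through
the same point. By the Lipschitz bound, $\tau\mapsto w_\tau$ has derivative zero.
So the arbitrary solution is one of the constructed ones.

This last step is not new. It is the error formula for Lipschitz semigroups that
underlies uniqueness for conservation laws \cite[Chapter 2]{Bressan}, and it is
known in numerical analysis as Lady Windermere's fan. For Schr\"odinger equations,
it was recently used by Luo and Zheng \cite{LZ} in $H^{\frac12}(\T^3)$ and by Chen,
Holmer, and Shen \cite{CHS} in the energy-critical case. Our
Subsection \ref{SUB:uniq} is essentially the argument of \cite[Section 2.1]{CHS}.
In those two papers, the weak space is the dual of the data space, and the flow is
taken from the critical local theory. The contribution of this note is
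Proposition \ref{PROP:tri}. It yields both the flow and its stability in $\FL^q$ by
elementary means, and letting $q$ be large gives the whole range \eqref{range}.

Other ingredients also have precedents. Estimates at a fixed value of the resonance
function, with one factor measured in a weak norm, appear among the hypotheses of
\cite[Theorem 1.1]{Kishimoto}. The gauge transform is the usual Wick renormalization
\cite{BO96,Christ}. Our solution space is suggested by the transference principle
for Bourgain spaces \cite[Section 2.6]{Tao}. The counting argument is a weighted
version of the one in \cite[Lemma 2.1]{BOW}, and we prove it in full. Apart from
textbook analysis, the only result we use without proof is the divisor bound
\eqref{divisor}.

\begin{remark}
The proof of Theorem \ref{THM:2} does not depend on the sign between the two
products in \eqref{Phi}, nor on the sign of the nonlinearity. It therefore covers
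$i\partial_tu+\Delta u\pm|u|^2u=0$ on $\T^2$ as well, as does the proof in \cite{BOW}.
The normal form equation of \cite{BOW} never arises here, and we do not reprove the
results about that auxiliary equation.
\end{remark}

\subsection{Outline of the paper}

Section \ref{SEC:2} contains the counting estimate. In Section \ref{SEC:3}, we
state the trilinear estimate and deduce Theorem \ref{THM:2} from it. The estimate is
proved in Section \ref{SEC:4}. Appendix \ref{SEC:A}, which is not needed for
Theorem \ref{THM:2}, recovers Theorem \ref{THM:1}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notations}

Constants implicit in $\les$ depend only on fixed exponents such as $s$, $p$, and $q$.
A prime on an exponent denotes the H\"older conjugate. We identify a function with its
sequence of Fourier coefficients and write $f(n)$ for $\widehat f(n)$. The projection
onto the frequencies $|n|\le M$ is $\PP_M$. Trilinear maps are conjugate-linear in the
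second argument, and we write a repeated argument only once.

Put $E=\FL^{s,p}$. For $s>0$ and $r\ge1$, we have
\begin{equation}\label{emb}
E\subset\FL^r\qquad\text{if}\quad s>\frac2r-\frac2p.
\end{equation}
This is trivial for $r\ge p$ and is H\"older's inequality for $r<p$.
In particular, $E\subset L^2$ if $s>1-\frac1p$.

For $n=n_1-n_2+n_3$ in $\Z^2$, write $n=(j,k)$, $n_\ell=(j_\ell,k_\ell)$, and
$|n|_-^2=j^2-k^2$. Define
\begin{align}
\Phi&=|n|_-^2-|n_1|_-^2+|n_2|_-^2-|n_3|_-^2
=2(j-j_1)(j-j_3)-2(k-k_1)(k-k_3),\label{Phi}\\
m&=1-\ind_{n_1=n}-\ind_{n_3=n},\notag
\end{align}
and, for $\mu\in\Z$,
\[
\G_\mu(n)=\big\{(n_1,n_2,n_3):\ n_1-n_2+n_3=n,\ \ \Phi=\mu,\ \ m\ne0\big\}.
\]
Note that $|m|\le1$, and that $m\neq0$ exactly when either $n_1,n_3\ne n$ or
$n_1=n_2=n_3=n$. Given $n$, any two entries of a triple in $\G_\mu(n)$ determine the
third. Throughout, $(a,b,c)$ denotes an arbitrary permutation of $(1,2,3)$.

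\subsection{Counting estimate}

We recall the divisor bound \cite[Theorem 315]{HW}: for every $\theta>0$,
\begin{equation}\label{divisor}
\#\{x\in\Z:\ x\text{ divides }h\}\les|h|^\theta,\qquad h\in\Z\setminus\{0\}.
\end{equation}
The following localized form is well known; compare \cite[Lemma 2.2]{BOW}.
The proof uses Jarn\'ik's observation \cite{Jarnik} that a lattice triangle cannot
have small area.

\begin{lemma}\label{LEM:div}
Let $\theta>0$, $L\ge1$, and $h\in\Z\setminus\{0\}$. A product of two intervals of
length $L$ contains $O_\theta(L^\theta)$ integer points $(x,y)$ with $xy=h$.
\end{lemma}

\begin{proof}
If $|h|\le L^6$, apply \eqref{divisor}. If $|h|>L^6$, there are at most four such
points. Otherwise, after exchanging $x$ and $y$ if necessary, three of them satisfy
$|x_i|\ge|h|^{\frac12}$. The $x_i$ are distinct, so the determinant with rows
$(1,x_i,h/x_i)$ is an integer whose absolute value satisfies
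\[
0<\frac{|h|\,|x_1-x_2|\,|x_1-x_3|\,|x_2-x_3|}{|x_1x_2x_3|}
\le L^3|h|^{-\frac12}<1.
\]
This is impossible.
\end{proof}

\begin{lemma}\label{LEM:count}
If $\sigma>1$, then
\[
\sup_{\mu\in\Z,\ n\in\Z^2}\ \sum_{\G_\mu(n)}\jb{n_a}^{-\sigma}\jb{n_b}^{-\sigma}<\infty.
\]
\end{lemma}

\begin{proof}
Write $\sigma=1+2\eps$. Consider first the triples with $(j-j_1)(j-j_3)\ne0$, and use
\[
\jb{n_a}^{-\sigma}\jb{n_b}^{-\sigma}
\le\big(\jb{j_a}\jb{j_b}\big)^{-\eps}\big(\jb{k_a}\jb{k_b}\big)^{-1-\eps}.
\]
Fix $k_a$ and $k_b$. By \eqref{Phi}, this fixes the nonzero integer
$(j-j_1)(j-j_3)$. Since $j-j_1=j_3-j_2$ and $j-j_3=j_1-j_2$, the condition
$|j_a|,|j_b|\le L$ confines each of the two factors to an interval of length $4L$.
By Lemma \ref{LEM:div}, there are $O(L^{\eps/2})$ such pairs $(j_a,j_b)$.
Summing over dyadic $L$, we see that the sum of $(\jb{j_a}\jb{j_b})^{-\eps}$ is
$O(1)$. The sum over $k_a$ and $k_b$ then converges. The triples with
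$(k-k_1)(k-k_3)\ne0$ are treated in the same way.

Suppose now that both products vanish. The triple $(n,n,n)$ contributes at most $1$.
The others have $n_1,n_3\ne n$ and so, up to exchanging the indices $1$ and $3$,
\[
n_1=(j_1,k),\qquad n_2=(j_1,k_3),\qquad n_3=(j,k_3).
\]
For every choice of $a$ and $b$, we then have $\jb{n_a}\jb{n_b}\ge\jb{j_1}\jb{k_3}$,
and $\sum_{j_1,k_3}(\jb{j_1}\jb{k_3})^{-\sigma}<\infty$.
\end{proof}

\section{Existence and uniqueness}\label{SEC:3}

Assume \eqref{range}. Fix $q\in[p,\infty)$ so large that
$s>\frac43-\frac2p+\frac2{3q}$, and put $Y=\FL^q$. Then $\|f\|_Y\le\|f\|_E$.
By \eqref{emb} and the Hausdorff--Young inequality,
\begin{equation}\label{emb2}
E\subset\FL^{\frac{3q}{2q+1}}\subset\FL^{\frac32}\subset L^3.
\end{equation}

\subsection{Gauged equation}

For $u\in C([0,T_0];E)$, set
\begin{equation}\label{gauge}
v(t)=\exp\Big(-2i\int_0^t\|u(t')\|_{L^2}^2\,dt'\Big)\,e^{-it\Box}u(t).
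\end{equation}
Then $v(0)=u(0)$ and $\|v(t)\|_{L^2}=\|u(t)\|_{L^2}$. Hence $u\mapsto v$ is a
bijection of $C([0,T_0];E)$, with the real-analytic inverse
$u(t)=\exp\big(2i\int_0^t\|v(t')\|_{L^2}^2dt'\big)e^{it\Box}v(t)$.
No conservation law is used here.

Define
\begin{equation}\label{N}
\begin{split}
\NN_\mu(f_1,f_2,f_3)(n)&=\sum_{\G_\mu(n)}m\,f_1(n_1)\cj{f_2(n_2)}f_3(n_3),\\
\NN(t;f_1,f_2,f_3)(n)&=\sum_{\mu\in\Z}e^{i\mu t}\NN_\mu(f_1,f_2,f_3)(n).
\end{split}
\end{equation}
By \eqref{emb2} and Young's inequality, these sums converge absolutely for
$f_\ell\in E$, and
\begin{equation}\label{Young}
\|\NN(t;f_1,f_2,f_3)\|_Y\les\|f_1\|_E\|f_2\|_E\|f_3\|_E.
\end{equation}
Together with dominated convergence, this shows that $\NN:\R\times E^3\to Y$ is
continuous.

The multiplier $m$ is chosen so that $\NN(0;f)=(|f|^2-2\|f\|_{L^2}^2)f$. Taking
Fourier coefficients, we find that $u$ is a distributional solution of \eqref{HNLS}
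if and only if $v$ solves
\begin{equation}\label{ODE}
\partial_tv=i\NN(t;v)
\end{equation}
coefficient by coefficient. The right-hand side is continuous in $Y$, so this is the
same as saying that $v$ is $C^1$ in $Y$ and solves \eqref{ODE} there.

Thus a function $v\in C(I;E)$ on a compact interval $I$ solves \eqref{ODE} if and only if
$v=v(\tau)+\D_\tau(v)$ for one, and then for every, $\tau\in I$. Here
\[
\D_\tau(v_1,v_2,v_3)(t)=i\int_\tau^t\NN\big(t';v_1(t'),v_2(t'),v_3(t')\big)\,dt'.
\]

\subsection{A contraction for two norms}

Let $I$ be an interval of length $T\in(0,1]$, closed at both ends, and let $X$ be one
of $E$, $Y$, and $\C$. Denote by $W(X)$ the space of functions on $I$ that have an
expansion
\[
v(t)=\sum_{k=1}^\infty e^{i\lambda_kt}f_k,
\qquad\lambda_k\in\R,\qquad\sum_{k=1}^\infty\|f_k\|_X<\infty.
\]
The norm $\|v\|_{W(X)}$ is the infimum of $\sum_k\|f_k\|_X$ over all such expansions.
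Clearly,
\[
\|v\|_{C(I;X)}\le\|v\|_{W(X)},\qquad\|v\|_{W(Y)}\le\|v\|_{W(E)},
\]
and a constant $f$ has norm $\|f\|_X$. Concatenating expansions shows that absolutely
convergent series converge in $W(X)$, so $W(X)$ is a Banach space.

The following estimate is proved in Section \ref{SEC:4}.

\begin{proposition}\label{PROP:tri}
There is $C_0=C_0(s,p,q)$ with the following property. If $\tau\in I$ and
$v_1,v_2,v_3\in W(E)$, then $\D_\tau(v_1,v_2,v_3)\in W(E)$. Moreover, for both $X=E$ and $X=Y$,
\begin{equation}\label{tri}
\|\D_\tau(v_1,v_2,v_3)\|_{W(X)}
\le C_0T^{\frac1q}\|v_a\|_{W(E)}\|v_b\|_{W(E)}\|v_c\|_{W(X)}.
\end{equation}
\end{proposition}

Given $R>0$, let $T(R)=\min\big(1,(24C_0R^2)^{-q}\big)$, and let $B_R$ be the closed
ball of radius $2R$ about the origin in $W(E)$.

\begin{lemma}\label{LEM:flow}
Suppose that $T\le T(R)$, and let $\tau\in I$.

\smallskip\noindent
\textup{(i)} If $\|f\|_E\le R$, then \eqref{ODE} has exactly one solution $w\in B_R$
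with $w(\tau)=f$. It is a real-analytic function of $f$ for $\|f\|_E<R$.

\smallskip\noindent
\textup{(ii)} Any two solutions $w,\wt w\in B_R$ of \eqref{ODE} satisfy
\begin{equation}\label{stab}
\|w-\wt w\|_{C(I;Y)}\le2\|w(\tau)-\wt w(\tau)\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
For any $w,\wt w\in B_R$, the difference $\D_\tau(w)-\D_\tau(\wt w)$ is a sum of three
terms, each with one argument equal to $w-\wt w$. Taking that argument as $v_c$ in
\eqref{tri}, we get
\begin{equation}\label{contr}
\|\D_\tau(w)-\D_\tau(\wt w)\|_{W(X)}\le\tfrac12\|w-\wt w\|_{W(X)},\qquad X=E,Y.
\end{equation}

With $X=E$, this shows that $w\mapsto f+\D_\tau(w)$ maps $B_R$ to itself (take
$\wt w=0$) and is a contraction. The map is polynomial, and its derivative has norm
at most $\frac12$ on $B_R$. The implicit function theorem therefore completes the
proof of (i).

For two solutions, \eqref{contr} with $X=Y$ gives
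\[
\|w-\wt w\|_{W(Y)}\le\|w(\tau)-\wt w(\tau)\|_Y+\tfrac12\|w-\wt w\|_{W(Y)}.
\]
The left-hand side is finite, so (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}\label{SUB:uniq}

Part (i) follows from Lemma \ref{LEM:flow}\,(i), with $I=[0,T(R)]$ and $\tau=0$, by
inverting \eqref{gauge}.

For part (ii), let $v\in C([0,T_0];E)$ be any solution of \eqref{ODE}, and take
$R>\|v\|_{C([0,T_0];E)}$. Let $I\subset[0,T_0]$ be a closed interval of length at most
$T(R)$. We claim that $v|_I\in B_R$.

For each $\tau\in I$, let $w_\tau\in B_R$ be the solution on $I$ with
$w_\tau(\tau)=v(\tau)$. Both $v$ and $w_\tau$ are $C^1$ in $Y$. At time $\tau$, they have
the same value and hence, by \eqref{ODE}, the same derivative. Applying \eqref{stab}
at time $\tau+h\in I$, we obtain
\[
\|w_{\tau+h}-w_\tau\|_{C(I;Y)}\le2\|v(\tau+h)-w_\tau(\tau+h)\|_Y=o(|h|)
\qquad\text{as }h\to0.
\]
So the map $\tau\mapsto w_\tau\in C(I;Y)$ has derivative zero at every point of $I$.
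It is therefore constant, equal to some $w\in B_R$. Then
$v(\tau)=w_\tau(\tau)=w(\tau)$ for all $\tau\in I$, which proves the claim.

Given two solutions with the same initial value, choose one $R$ for both, and divide
$[0,T_0]$ into finitely many intervals of length at most $T(R)$. By the claim and
\eqref{stab}, the solutions agree on each of these intervals in turn. \qed

\section{Multilinear estimates}\label{SEC:4}

It remains to prove Proposition \ref{PROP:tri}.

\subsection{Estimate in space}

\begin{lemma}\label{LEM:space}
Let $1<p\le q<\infty$ and $s>1-\frac1p$. For both $X=E$ and $X=Y$,
\[
\Big(\sum_{\mu\in\Z}\|\NN_\mu(f_1,f_2,f_3)\|_X^q\Big)^{\frac1q}
\les\|f_a\|_E\|f_b\|_E\|f_c\|_X.
\]
\end{lemma}

\begin{proof}
Let $G_\mu(n)=\sum_{\G_\mu(n)}|f_1(n_1)f_2(n_2)f_3(n_3)|$. We show that, for
$p\le r<\infty$,
\begin{equation}\label{G}
\|G_\mu(n)\|_{\ell^r_{\mu,n}}\les\|f_a\|_E\|f_b\|_E\|f_c\|_{\FL^r}.
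\end{equation}
We may assume that $\|f_a\|_E=\|f_b\|_E=1$. Then
\[
\rho(n_a,n_b)=\jb{n_a}^{sp}|f_a(n_a)|^p\,\jb{n_b}^{sp}|f_b(n_b)|^p
\]
has sum $1$ over $\Z^2\times\Z^2$, and hence sum at most $1$ over each $\G_\mu(n)$.
By H\"older's inequality and Lemma \ref{LEM:count} with $\sigma=sp'>1$, followed by
H\"older's inequality for the measure $\rho$,
\[
G_\mu(n)\les\Big(\sum_{\G_\mu(n)}\rho(n_a,n_b)|f_c(n_c)|^p\Big)^{\frac1p}
\le\Big(\sum_{\G_\mu(n)}\rho(n_a,n_b)|f_c(n_c)|^r\Big)^{\frac1r}.
\]
Raise this to the power $r$ and sum over $\mu$ and $n$. Each triple $(n_1,n_2,n_3)$
occurs at most once, so \eqref{G} follows.

The case $X=Y$ is \eqref{G} with $r=q$. For $X=E$, use
$\jb{n}^s\les\jb{n_1}^s+\jb{n_2}^s+\jb{n_3}^s$. To the term containing
$\jb{n_\ell}^s$, apply \eqref{G} with $r=p$, $c=\ell$, and $f_\ell$ replaced by
$\jb{\,\cdot\,}^sf_\ell$. This gives the bound with an $\ell^p$ norm in $\mu$, which
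dominates the $\ell^q$ norm.
\end{proof}

\subsection{Estimate in time}

\begin{lemma}\label{LEM:time}
For $\lambda\in\R$ and $\tau\in I$, the function
$\varphi_\lambda(t)=\int_\tau^te^{i\lambda t'}dt'$ satisfies
\[
\|\varphi_\lambda\|_{W(\C)}\le2\min\big(T,|\lambda|^{-1}\big).
\]
\end{lemma}

\begin{proof}
For $\lambda\ne0$, the formula
$\varphi_\lambda(t)=(e^{i\lambda t}-e^{i\lambda\tau})/(i\lambda)$ gives the bound
$2|\lambda|^{-1}$. For any $\lambda$, we have $|\varphi_\lambda|\le T$ and
$|\varphi_\lambda'|=1$ on $I$. Reflection in the endpoints of $I$ extends
$\varphi_\lambda$ to a $2T$-periodic Lipschitz function
$\sum_{k\in\Z}\gamma_ke^{i\pi kt/T}$. Here $|\gamma_0|\le T$, and
$\sum_k(\pi k/T)^2|\gamma_k|^2=1$ by Parseval's identity. The Cauchy--Schwarz
inequality gives $\sum_k|\gamma_k|\le T+T/\sqrt3\le2T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:tri}]
Suppose first that $v_\ell=\PP_Mv_\ell$ for $\ell=1,2,3$ and some $M$. Applying $\PP_M$
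to an expansion of $v_\ell$ does not increase the norms of its coefficients, so we
need only consider expansions with frequencies $|n|\le M$. All sums in \eqref{N} are
then finite, and we may integrate term by term. By the triangle inequality in the
Banach space $W(X)$, it suffices to treat single terms
$v_\ell(t)=e^{i\lambda_\ell t}f_\ell$. With $\lambda=\lambda_1-\lambda_2+\lambda_3$,
we have
\[
\D_\tau(v_1,v_2,v_3)(t)=i\sum_{\mu\in\Z}\varphi_{\mu+\lambda}(t)\,\NN_\mu(f_1,f_2,f_3).
\]
By H\"older's inequality in $\mu$ and Lemmas \ref{LEM:space} and \ref{LEM:time},
\[
\|\D_\tau(v_1,v_2,v_3)\|_{W(X)}
\les\Big(\sum_{\mu\in\Z}\min\big(T,|\mu+\lambda|^{-1}\big)^{q'}\Big)^{\frac1{q'}}
\|f_a\|_E\|f_b\|_E\|f_c\|_X.
\]
Splitting at $|\mu+\lambda|=T^{-1}$ and using $q'>1$ and $T\le1$, we see that the sum
is $O(T^{q'-1})$, uniformly in $\lambda$. This proves \eqref{tri} with a constant
independent of $M$.

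For general $v_\ell\in W(E)$, dominated convergence in an expansion shows that
$\PP_Mv_\ell\to v_\ell$ in $W(E)$, and hence in $W(Y)$. By the case just proved,
$\D_\tau(\PP_Mv_1,\PP_Mv_2,\PP_Mv_3)$ is Cauchy in $W(E)$, and its limit obeys
\eqref{tri}. By \eqref{Young}, this limit is $\D_\tau(v_1,v_2,v_3)$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{THM:1}}\label{SEC:A}

\subsection{Semilinear local well-posedness}

Assume only that $s>1-\frac1p$. We take $q=p$, use only the space $X=E$, and omit the
gauge. The equation for $v=e^{-it\Box}u$ is then \eqref{ODE} with $m$ replaced by $1$
in the definitions of $\G_\mu(n)$ and $\NN_\mu$. This leaves $\NN_\mu$ unchanged for
$\mu\ne0$, and adds to $\NN_0$ the terms
\[
\Big(\int_{\T^2}f_1\cj{f_2}\,dx\Big)f_3+\Big(\int_{\T^2}f_3\cj{f_2}\,dx\Big)f_1.
\]
They are bounded from $E^3$ to $E$, because $E\subset L^2$. So Lemma \ref{LEM:space}
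remains true for $X=E$.

The proof of Proposition \ref{PROP:tri} used the second condition in \eqref{range} only
in its last sentence. It therefore shows that the limit of
$\D_\tau(\PP_Mv_1,\PP_Mv_2,\PP_Mv_3)$ exists in $W(E)$ and obeys \eqref{tri} with $X=E$.
As usual, this extension by density defines the Duhamel integral when the product
$|u|^2u$ has no classical meaning. The proof of Lemma \ref{LEM:flow}\,(i) now gives
Theorem \ref{THM:1}\,(i), with the contraction taking place in $e^{it\Box}W(E)$. \qed

\subsection{Failure of $C^3$-smoothness}

We use the example from \cite{Wang,BOW}. Let
\[
f(x)=\sum_{k=N}^{2N}e^{ik(x_1+x_2)},\qquad\text{so that}\qquad
\|f\|_E\sim N^{s+\frac1p}.
\]
Since $\Box$ annihilates every function of $x_1+x_2$, the solution with data
$\delta f$, $\delta\in\R$, is $\delta fe^{it\delta^2|f|^2}$. Its third derivative in
$\delta$ at $\delta=0$ is $6it|f|^2f$. For $N\le k\le2N$, the Fourier coefficient of
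$|f|^2f$ at $(k,k)$ counts the solutions of $k_1-k_2+k_3=k$ in $[N,2N]^3$, and is thus
$\gtrsim N^2$. If the solution map were $C^3$, its third derivative at the origin would
be a bounded trilinear map, and we would have
\[
N^2\|f\|_E\les\big\||f|^2f\big\|_E\le C\|f\|_E^3
\]
with $C$ independent of $N$. Letting $N\to\infty$ forces $s\ge1-\frac1p$. This proves
Theorem \ref{THM:1}\,(ii). \qed

\end{document}
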